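\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\re}{Re}
\newcommand{\Nns}{N_{\mathrm{ns}}}
\newcommand{\Cns}{C_{\mathrm{ns}}}
\newcommand{\Xns}{X_{\mathrm{ns}}^{+}}
\newcommand{\smallmat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The level of $\ell$-adic images of Galois]{A polylogarithmic bound for the level of $\ell$-adic images of Galois for elliptic curves over $\Q$}
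\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After the work of Rouse, Sutherland and Zureick-Brown and its sequels, an $\ell$-adic image of a non-CM elliptic curve $E/\Q$ that is missing from their lists must normalize a nonsplit Cartan subgroup modulo some power $\ell^n$. The unconditional effective bounds for $\ell^n$ in terms of the conductor have so far been polynomial. Using the recently proved quasi-Riemann hypothesis, we bound $\ell^n$, and the product of all such levels, by a fixed power of the logarithm of the conductor. If the $3$-division and $4$-division fields of $E$ meet only in $\Q$, the bound is $\ell^n\le 1.7\cdot10^9(\log R+7)^4$, where $R$ is the product of the primes of bad reduction. We do not show that these images never occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve without complex multiplication (CM). The action of $G_\Q=\Gal(\overline\Q/\Q)$ on its torsion points gives homomorphisms
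\[
\rho_{E,N}\colon G_\Q\to\GL_2(\Z/N\Z),\qquad \rho_{E,\ell^\infty}\colon G_\Q\to\GL_2(\Z_\ell).
\]
By a theorem of Serre \cite{Serre72}, the image of $\rho_{E,\ell^\infty}$ is always open, and is all of $\GL_2(\Z_\ell)$ for almost every prime $\ell$. The $\ell$-adic case of Mazur's Program B \cite{Mazur} asks which images occur.

Rouse, Sutherland and Zureick-Brown \cite{RSZB} answered this question apart from six modular curves of levels $25$, $27$, $49$, $121$ and the curves $\Xns(\ell)$ with $\ell\ge19$. Many of these have since been treated; see Section~\ref{sec:book}. The principal case left is that of the normalizer $\Nns(\ell^n)$ of a nonsplit Cartan subgroup, with $\ell\ge37$ and $n\ge 1$. It is conjectured never to occur.

Short of the conjecture, one wants to bound $\ell^n$ in terms of $E$. Let $R$ be the product of the primes of bad reduction. Kraus \cite{Kraus} showed that $\rho_{E,\ell}$ is surjective for $\ell\ge 68R(1+\log\log R)^{1/2}$. The later unconditional bounds in terms of the conductor, for $\ell$ \cite{Cojocaru,ZywinaSurj} and for $\ell^n$ \cite{ZywinaBounds,Furio}, are also polynomial. Under the generalized Riemann hypothesis (GRH) the bound for $\ell$ becomes essentially linear in $\log R$ \cite{Serre81,LV,MW}. Here we obtain a power of $\log R$ without GRH.

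\subsection{Main Theorem}

We use the following two forms of the quasi-Riemann hypothesis. Both are taken from preprints of 2026.

\begin{theorem}\label{thm:qrh}\leavevmode
\begin{enumerate}[{\rm(a)}]
\item {\rm(OpenAI \cite{OpenAI})} No Dirichlet $L$-function, and no finite order Hecke $L$-function of $\Q(\sqrt{-3})$, has a zero with $\re s>7/8$.
\item {\rm(Cureton--Thorner \cite{CT}; see also \cite{Liu,FSW})} There is a constant $\delta\in(0,1/2]$ such that no Dedekind zeta function of a number field of degree at most $36$ has a zero with $\re s>1-\delta$.
\end{enumerate}
\end{theorem}

Part (b) is stated only for the degrees that we need. We fix such a $\delta$ throughout. Subgroups of $\GL_2(\Z/\ell^n\Z)$ are identified with their preimages in $\GL_2(\Z_\ell)$, and are compared up to conjugacy.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be a non-CM elliptic curve with discriminant $\Delta$, let $\ell$ be a prime, and put $H=\rho_{E,\ell^\infty}(G_\Q)$. Then one of the following holds.
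\begin{enumerate}[{\rm(i)}]
\item The modular curve $X_H$ has infinitely many rational points, and $H$ is one of the groups determined in \cite{SZ}.
\item $H$ is one of the $22$ exceptional groups of \cite[Table 1]{RSZB}.
\item Either $\ell\ge37$ and $H=\Nns(\ell^n)$ with $n\ge1$, or $\ell=5$ and $H\le\Nns(5^n)$ with $n\ge2$; and every such $n$ satisfies
\begin{equation}\label{eq:general}
\ell^n\le 2\bigl(640(\log R+15)\bigr)^{1/(2\delta)}.
\end{equation}
\end{enumerate}
Suppose in case {\rm(iii)} that $\Q(E[3])\cap\Q(E[4])=\Q$, or that $\Delta$ is neither a cube nor $\pm3$ times a square. Then
\begin{equation}\label{eq:four}
\ell^n\le 1.7\cdot 10^9\,(\log R+7)^4 .
\end{equation}
\end{theorem}

The list of groups in Theorem~\ref{thm:main} is assembled from earlier work. What is new is the pair of bounds \eqref{eq:general} and \eqref{eq:four}. The proof of \eqref{eq:four} uses only part (a) of Theorem~\ref{thm:qrh}. The bound \eqref{eq:general} is the case $k=1$ of the next result, which treats all primes at once.

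\begin{theorem}\label{thm:product}
Let $E/\Q$ be a non-CM elliptic curve and let $\Lambda=\ell_1^{n_1}\cdots\ell_k^{n_k}$, where $\ell_1,\dots,\ell_k\ge5$ are distinct primes and $k,n_1,\dots,n_k\ge1$. If $\rho_{E,\ell_i^\infty}(G_\Q)\le\Nns(\ell_i^{n_i})$ for every $i$, then
\[
\Lambda\le 2\bigl(320\cdot2^k(\log R+15)\bigr)^{1/(2\delta)}.
\]
\end{theorem}

\begin{remark}
Alp\"oge and a collaborator have announced that $\rho_{E,\ell}$ is surjective for all $\ell>2^{2^{161}}$; see \cite[\S1.4]{Turcas}. That statement does not bound the exponent $n$. Together with Faltings' theorem it bounds $\Lambda$ by an absolute constant, but not by an effective one. For the prime $\ell$ itself, \eqref{eq:four} is the smaller bound whenever $\log R\le 2^{2^{158}}$.

There are also effective bounds that are polynomial in the logarithmic height of $j(E)$ \cite{MasserW,Furio,BFL}. These do not imply ours, since the known effective bounds for that height are polynomial in the conductor.
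\end{remark}

\subsection{Outline of proof}

The starting point is Serre's argument under GRH \cite[\S8]{Serre81}. It was extended to prime powers by Zywina \cite{ZywinaBounds}, and products of exceptional primes were bounded by Larson and Vaintrob \cite{LV}. Frei, Sofos and Widmer \cite{FSW} have derived an effective Chebotarev theorem from the quasi-Riemann hypothesis and applied it to class groups. We argue directly with a few Dedekind zeta functions, which gives explicit constants.

\begin{itemize}
\item A nonsplit Cartan structure of level $\Lambda$ forces $a_q(E)=0$ at every good prime $q<\Lambda^2/4$ that is inert in certain imaginary quadratic fields (Section~\ref{sec:cartan}).
\item The classification of \cite{RSZB} shows that $\rho_{E,17}$ is then surjective (Section~\ref{sec:book}).
\item An integer combination of permutation characters with positive mean cannot vanish on all small Frobenius elements (Section~\ref{sec:count}).
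\item We write down such combinations whose vanishing is forced by the conditions $a_q(E)=0$ (Section~\ref{sec:level}). In general we build one from $E[17]$. For \eqref{eq:four} we build it from $E[3]$ or $E[4]$, using only fields that are abelian over $\Q$ or over $\Q(\sqrt{-3})$.
\end{itemize}

\subsection{An application}

\begin{corollary}\label{cor:index}
For every $\varepsilon>0$ there is a constant $C$, effectively computable from $\varepsilon$ and $\delta$, such that every non-CM elliptic curve $E/\Q$ satisfies
\[
\prod_{\ell\ne5}\bigl[\GL_2(\Z_\ell):\rho_{E,\ell^\infty}(G_\Q)\bigr]\le C\,(\log R+15)^{1/\delta+\varepsilon}.
\]
\end{corollary}

\section{Nonsplit Cartan subgroups}\label{sec:cartan}

\subsection{Notation}
The letters $\ell$ and $q$ denote primes. For $q\nmid R$ put $a_q=q+1-\#E(\F_q)$. For odd $\ell$, choose an integer $u$ that is a nonsquare modulo $\ell$, and set
\[
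\Cns(\ell^n)=\left\{\smallmat{a}{ub}{b}{a}\in\GL_2(\Z/\ell^n\Z)\right\},\qquad
\Nns(\ell^n)=\Cns(\ell^n)\cup\Cns(\ell^n)\smallmat100{-1}.
\]
We use three elementary facts. The elements of $\Nns(\ell^n)$ outside $\Cns(\ell^n)$ have trace zero. A $2\times2$ matrix of trace zero has scalar square. An element of $\Cns(\ell)\simeq\F_{\ell^2}^\times$ with an eigenvalue in $\F_\ell$ is scalar.

\subsection{Supersingular primes}
Let $E$ and $\Lambda$ satisfy the hypotheses of Theorem~\ref{thm:product}, and define characters
\[
\chi_i\colon G_\Q\longrightarrow\Nns(\ell_i^{n_i})/\Cns(\ell_i^{n_i})=\{\pm1\}.
\]
The following lemma is essentially due to Serre.

\begin{lemma}\label{lem:cartan}\leavevmode
\begin{enumerate}[{\rm(a)}]
\item Each $\chi_i$ takes the value $-1$ on complex conjugation.
\item Each $\chi_i$ is unramified at every prime $q\nmid R$.
\item If $q\nmid R$, $q<\Lambda^2/4$, and $\chi_i(\Frob_q)=-1$ for all $i$, then $a_q=0$.
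\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell_i$, and note that $\chi_i$ can be read off modulo $\ell$. Complex conjugation has eigenvalues $1$ and $-1$ on $E[\ell]$, so it does not lie in $\Cns(\ell)$. This proves (a).

In (b) only the case $q=\ell$ needs an argument. Suppose that $\ell\nmid R$. We use the description of the inertia at $\ell$ in \cite[\S1.11]{Serre72}. If the reduction were ordinary, then for each $t\in\F_\ell^\times$ some element of inertia would have eigenvalues $1$ and $t$ on $E[\ell]$. As $\ell\ge5$ we may take $t\ne\pm1$. Such an element is not scalar and has nonzero trace, so it is not in $\Nns(\ell)$. Hence the reduction is supersingular, and $a_\ell=0$ because $\ell\ge5$. The image of inertia is then cyclic of order $\ell^2-1$. Elements of $\Nns(\ell)$ outside $\Cns(\ell)$ have order at most $2(\ell-1)$, so a generator lies in $\Cns(\ell)$. This proves (b).

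We have just proved (c) when $q\mid\Lambda$. Otherwise $a_q$ is congruent to the trace of $\Frob_q$ modulo each $\ell_i^{n_i}$, so $\Lambda\mid a_q$. Since $|a_q|\le2\sqrt q<\Lambda$, we get $a_q=0$.
\end{proof}

\section{Bookkeeping}\label{sec:book}

Let $H=\rho_{E,\ell^\infty}(G_\Q)$ with $E/\Q$ non-CM, and suppose that $H$ is in neither case (i) nor case (ii) of Theorem~\ref{thm:main}. The main theorem of \cite{RSZB} says that $H$ is contained in $\Nns(M)$ for some $M\in\{25,27,49,121\}$, or in $\Nns(\ell)$ with $\ell\ge19$, or in one of the groups \texttt{49.147.9.1} and \texttt{49.196.9.1}. The following has been proved since.

\begin{enumerate}
\item $H\not\le\Nns(27)$, by Balakrishnan, Betts, Hast, Jha and M\"uller \cite{BBHJM}.
\item $H\not\le\Nns(49)$, by Furio and Lombardo \cite{FL}.
\item $H$ lies in neither \texttt{49.147.9.1} nor \texttt{49.196.9.1}, by Nguyen \cite{Nguyen} and by Arango-Pi\~neros and Zureick-Brown \cite{AZB}.
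\item $H\not\le\Nns(121)$, by Jaswal \cite{Jaswal}.
\item $H\not\le\Nns(\ell)$ for $\ell=19,23,29,31$, by Balakrishnan, M\"uller and Vonk \cite[Theorem A]{BMV}; see also \cite{HLLMP} for $\ell=23$.
\item If $\ell>7$ and $H\le\Nns(\ell)$, then $H=\Nns(\ell^n)$ for some $n\ge1$, by Bisatt, Furio and Lombardo \cite[Theorem 1.1]{BFL}.
\end{enumerate}
These results leave only the groups named in case (iii) of Theorem~\ref{thm:main}. We make no use of any determination of $\Xns(25)(\Q)$. Our bounds on the level do not depend on (1)--(6); they use only the following consequence of \cite{RSZB}.

\begin{lemma}\label{lem:17}
Let $E/\Q$ be non-CM. If $\rho_{E,\ell}(G_\Q)\le\Nns(\ell)$ for some $\ell\ge5$, then $\rho_{E,17}$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $\rho_{E,17}$ is not surjective. By the main theorem and Table 1 of \cite{RSZB}, $j(E)$ is $-17\cdot373^3/2^{17}$ or $-17^2\cdot101^3/2$, and the image of $\rho_{E,17}$ has order divisible by $17$. In both cases $v_2(j(E))\in\{-17,-1\}$. For $\ell\ne17$, the Tate uniformization at $2$ therefore gives an element of order $\ell$ in the image of $\rho_{E,\ell}$. So that image has order divisible by $\ell$ for every $\ell\ge5$. This is a contradiction, since $\#\Nns(\ell)=2(\ell^2-1)$.
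\end{proof}

\section{Counting Frobenius elements}\label{sec:count}

For a number field $F$, let $\pi_F$ be the character of the permutation action of $G_\Q$ on the embeddings $F\to\overline\Q$. If $\chi$ is the character of a quadratic field $K\not\subseteq F$, then
\begin{equation}\label{eq:twist}
\chi\pi_F=\pi_{FK}-\pi_F .
\end{equation}
To an expression $\varphi=\sum_jc_j\pi_{F_j}$ with $c_j\in\Z$ we attach its \emph{mean} and its \emph{size},
\[
\mu=\sum_jc_j,\qquad \nu=\sum_j|c_j|\,[F_j:\Q].
\]
The mean is the average of $\varphi$ over $G_\Q$.

\begin{proposition}\label{prop:count}
Let $P,g\ge1$ be integers and let $0<\eta\le1/2$. Let $\varphi=\sum_jc_j\pi_{F_j}$ have mean $\mu>0$ and size $\nu$. Assume that each $F_j$ lies in a Galois extension of $\Q$ of degree at most $g$ that is unramified at all $q\nmid P$, and that no $\zeta_{F_j}$ has a zero with $\re s>1-\eta$. Let $x\ge10^6$, and suppose that
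\[
\varphi(\Frob_q^m)=0\quad\text{whenever } q\nmid P,\ m\ge1 \text{ and } q^m<x.
\]
Then
\[
x^\eta\le 5.3\,\frac{\nu}{\mu}\,\bigl(\log(gP)+2\bigr).
\]
\end{proposition}

\begin{proof}
Put $B=gP$ and $w(t)=\max(0,\,1-|1+\log t|)$. The function $w$ vanishes outside $(e^{-2},1)$, and its Mellin transform is
\[
\widehat w(s)=\int_0^\infty w(t)t^{s-1}\,dt=\Bigl(\frac{1-e^{-s}}{s}\Bigr)^2 .
\]
Put $\kappa=\widehat w(1)=(1-e^{-1})^2>0.399$. For a combination $\psi$ of the $\pi_{F_j}$, define
\[
\Psi(\psi)=\sum_{q\nmid P}\sum_{m\ge1}\psi(\Frob_q^m)\,w(q^m/x)\log q .
\]
Let $F$ be one of the $F_j$, of degree $d$ and discriminant $D_F$. We claim that
\begin{equation}\label{eq:pnt}
|\Psi(\pi_F)-\kappa x|\le 2.1\,d\,(\log B+2)\,x^{1-\eta}.
\end{equation}
Granting this, the hypothesis gives $\Psi(\varphi)=0$, so $\mu\kappa x\le2.1\,\nu(\log B+2)x^{1-\eta}$. The proposition follows because $2.1/\kappa<5.3$.

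It remains to prove \eqref{eq:pnt}. By \cite[Proposition 6]{Serre81}, the root discriminant of a Galois extension of $\Q$ is at most its degree times the product of the ramified primes. Root discriminants do not increase on passing to subfields, so $\log|D_F|\le d\log B$. Since $x>e^2$, the explicit formula for $\zeta_F$ reads
\begin{equation}\label{eq:explicit}
\sum_{\mathfrak q}\sum_{m\ge1}w(N\mathfrak q^m/x)\log N\mathfrak q=\kappa x-\sum_zx^z\,\widehat w(z),
\end{equation}
where $\mathfrak q$ runs over the primes of $F$, and $z$ runs over all zeros of $\zeta_F$ with multiplicity, the trivial ones included. This follows by moving the contour in $\frac1{2\pi i}\int_{(2)}-\frac{\zeta_F'}{\zeta_F}(s)x^s\widehat w(s)\,ds$ to the left: $\widehat w$ is entire, and $|x^s\widehat w(s)|\le4(x/e^2)^{\re s}|s|^{-2}$ for $\re s\le0$. The primes $\mathfrak q\nmid P$ contribute exactly $\Psi(\pi_F)$ to the left side of \eqref{eq:explicit}. We bound the other terms in turn.

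\smallskip
\emph{Primes dividing $P$.} The function $v\mapsto w(e^v)$ is unimodal, with maximum $1$ and integral $1$. Hence $\sum_mw(q^m/x)\log q\le1+\log q\le2.5\log q$ for each $q$. The primes $\mathfrak q\mid P$ therefore contribute at most $2.5\,d\log B$.

\smallskip
\emph{Trivial zeros.} These lie at integers $-m\le0$ and have order at most $d$. As $0\le\widehat w(-m)\le e^{2m}$, they contribute at most $d\sum_{m\ge0}(e^2/x)^m\le2d$.

\smallskip
\emph{Nontrivial zeros.} Let $z=\beta+i\gamma$ with $0<\beta\le1-\eta$, and put $a=5/2-\beta\in[3/2,5/2]$. We have $|1-e^{-z}|\le\min(|z|,2)$, and $a^2+4\le25a/6$ on this interval. Thus
\[
|\widehat w(z)|\le\min\Bigl(1,\frac4{\gamma^2}\Bigr)\le\frac{a^2+4}{a^2+\gamma^2}\le\frac{25}6\,\re\frac1{5/2-z}.
\]
Let $(r_1,r_2)$ be the signature of $F$. The Hadamard factorization of the completed zeta function gives, for the sum over the nontrivial zeros,
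\begin{multline*}
\sum_z\re\frac1{5/2-z}=\frac12\log|D_F|+\frac25+\frac23+\frac{\zeta_F'}{\zeta_F}\Bigl(\frac52\Bigr)\\
+\frac{r_1}2\Bigl(\frac{\Gamma'}{\Gamma}\Bigl(\frac54\Bigr)-\log\pi\Bigr)+r_2\Bigl(\frac{\Gamma'}{\Gamma}\Bigl(\frac52\Bigr)-\log2\pi\Bigr).
\end{multline*}
Here $\frac{\zeta_F'}{\zeta_F}(\frac52)<0$, $\frac{\Gamma'}{\Gamma}(\frac54)=-0.227\ldots$ and $\frac{\Gamma'}{\Gamma}(\frac52)=0.703\ldots$. The second line is thus less than $-d/2$, and the whole sum is at most
\[
\frac d2\log B+\frac{16}{15}-\frac d2\le\frac d2\Bigl(\log B+\frac{17}{15}\Bigr).
\]
So the nontrivial zeros contribute at most $\frac{25}{12}\,d\,(\log B+\frac{17}{15})\,x^{1-\eta}$.

\smallskip
Since $x^{1-\eta}\ge10^3$, the three contributions add up to at most
\[
d\,x^{1-\eta}\Bigl(\frac{25}{12}\Bigl(\log B+\frac{17}{15}\Bigr)+0.0025\log B+0.002\Bigr),
\]
which proves \eqref{eq:pnt}.
\end{proof}

\section{Bounding the level}\label{sec:level}

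Let $E$ and $\Lambda$ be as in Theorem~\ref{thm:product}, and put $x=\Lambda^2/4$. All the bounds to be proved exceed $2000$, so we may assume that $x\ge10^6$. Define
\[
\iota=\prod_{i=1}^k(1-\chi_i).
\]
Suppose that $q\nmid R$, $q^m<x$ and $\iota(\Frob_q^m)\ne0$. Then $\chi_i(\Frob_q)^m=-1$ for all $i$, so Lemma~\ref{lem:cartan}(c) shows that
\begin{equation}\label{eq:key}
m\text{ is odd}\qquad\text{and}\qquad a_q=0 .
\end{equation}

\subsection{Level 17: proof of Theorem~\ref{thm:product}}

By Lemma~\ref{lem:17}, $\rho_{E,17}$ is surjective. Let $F$ be the field of definition of a subgroup of order $17$ of $E$. Then $\pi_F(\sigma)$ is the number of lines in $E[17]$ fixed by $\sigma$. The action on the $18$ lines is doubly transitive, so $F$ has degree $18$ and no quadratic subfield. Let $\lambda$ be the character of $\Q(\sqrt{17})$. By the Weil pairing, $\lambda(\sigma)=1$ exactly when $\det\rho_{E,17}(\sigma)$ is a square. Put
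\[
\varphi=\iota\cdot(1+\lambda-\lambda\pi_F).
\]

We first show that $\varphi(\sigma)=0$ for $\sigma=\Frob_q^m$ with $q\nmid17R$ and $q^m<x$. We may assume that $\iota(\sigma)\ne0$, so \eqref{eq:key} holds. Then $\rho_{E,17}(\Frob_q)$ has trace zero and scalar square, and its odd power $A=\rho_{E,17}(\sigma)$ also has trace zero. The characteristic polynomial of $A$ is $X^2+\det A$. Since $-1$ is a square modulo $17$, the matrix $A$ fixes two lines if $\det A$ is a square and none otherwise. In other words $\pi_F(\sigma)=1+\lambda(\sigma)$, and $\varphi(\sigma)=0$ follows.

Next we find the mean and size of $\varphi$. For $I\subseteq\{1,\dots,k\}$ write $\chi_I=\prod_{i\in I}\chi_i$, so that
\[
\varphi=\sum_I(-1)^{\#I}\bigl(\chi_I+\chi_I\lambda-\chi_I\lambda\pi_F\bigr).
\]
Let $\chi$ be a character of order at most $2$, and let $F'$ be $\Q$ or $F$. By \eqref{eq:twist}, $\chi\pi_{F'}$ has an expression of size at most $3[F':\Q]$. Its mean is $1$ if $\chi$ is trivial and $0$ otherwise. Hence
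\[
\nu\le2^k(3+3+54)=60\cdot2^k .
\]
The means of $\chi_I\lambda$ and $\chi_I\lambda\pi_F$ cancel, so $\mu$ is the sum of $(-1)^{\#I}$ over those $I$ for which $\chi_I$ is trivial. By Lemma~\ref{lem:cartan}(a), every such $I$ has even cardinality. The empty set is one of them, so $\mu\ge1$.

Every field in this expression has degree at most $36$. It lies in the compositum of a field of degree at most $2$ with the Galois closure of $F$, which has degree $\#\PGL_2(\F_{17})=4896$. By Lemma~\ref{lem:cartan}(b), this compositum is unramified outside $17R$. By Theorem~\ref{thm:qrh}(b) we may therefore apply Proposition~\ref{prop:count} with $P=17R$, $g=9792$ and $\eta=\delta$. As $\log(17\cdot9792)+2<15$, we obtain
\[
(\Lambda^2/4)^\delta\le318\cdot2^k(\log R+15).
\]
This proves Theorem~\ref{thm:product}.\qed

\subsection{Levels 3 and 4: the exponent four}

Now let $k=1$ and $\Lambda=\ell^n$, and let $K$ be the quadratic field cut out by $\chi_1$. For any number field $F$ not containing $K$, equation \eqref{eq:twist} gives
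\begin{equation}\label{eq:iota}
\iota\pi_F=2\pi_F-\pi_{FK},
\end{equation}
an expression of mean $1$ and size $4[F:\Q]$.

Put
\[
F_0=\Q(\sqrt{-3}),\qquad F_1=\Q(\sqrt{-3},\sqrt[3]\Delta),\qquad F_2=\Q(\sqrt{-1},\sqrt\Delta),
\]
and let $F_3$ be the field generated by the abscissas of the points of order $3$ on $E$. We recall some classical facts (see \cite[\S5.3]{Serre72}). The Galois action on $\sqrt\Delta$ is the sign of the action on the three points of order $2$; with the Weil pairing, this gives $F_2\subseteq\Q(E[4])$. The field $F_3$ is cut out by $G_\Q\to\PGL_2(\F_3)\simeq S_4$, and $F_1$ is cut out by the composite of this map with $S_4\to S_3$.

\begin{proposition}\label{prop:four}
The bound \eqref{eq:four} holds in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $K\not\subseteq F_2$;
\item $\Delta$ is a cube and $K\not\subseteq F_3$;
\item $\Delta$ is not a cube and $K\ne F_0$.
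\end{enumerate}
\end{proposition}

\begin{proof}
In each case we give a multiple $\varphi$ of $\iota$ with $\mu>0$ and $\nu/\mu\le32$. We then assume that $\varphi(\Frob_q^m)\ne0$ for some $q\nmid6R$ with $q^m<x$, so that \eqref{eq:key} holds, and derive a contradiction. Note that if $F/\Q$ is Galois, then $\pi_F(\sigma)=0$ unless $\sigma$ is trivial on $F$.

(a) Take $\varphi=\iota\pi_{F_2}$, so that $\mu=1$ and $\nu\le16$ by \eqref{eq:iota}. Since $m$ is odd and $\Gal(F_2/\Q)$ is a $2$-group, $q$ splits completely in $F_2$. In particular $q\equiv1\pmod4$, so $\#E(\F_q)=q+1\equiv2\pmod4$. Thus $\Frob_q$ fixes exactly one point of order $2$. It is therefore an odd permutation of these points and moves $\sqrt\Delta$, a contradiction.

(b) Here $F_1=F_0$, so $\Gal(F_3/F_0)$ lies in the Klein four-group $\ker(S_4\to S_3)$. Thus $F_3$ is abelian over $F_0$, and $[F_3:\Q]$ divides $8$. Take $\varphi=\iota\pi_{F_3}$, so that $\mu=1$ and $\nu\le32$. As in (a), $q$ splits completely in $F_3$. Then $\Frob_q$ acts on $E[3]$ as $\pm1$, so $a_q\not\equiv0\pmod3$, a contradiction.

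(c) Here $\Gal(F_1/\Q)\simeq S_3$, so $F_0$ is the only quadratic subfield of $F_1$ and $K\not\subseteq F_1$. Take $\varphi=\iota\cdot(3\pi_{F_0}-\pi_{F_1})$, so that $\mu=2$ and $\nu=48$. The function $3\pi_{F_0}-\pi_{F_1}$ is supported on the elements of order $3$ in $S_3$. But $a_q=0$ implies that $\Frob_q^2$ is trivial in $\PGL_2(\F_3)$, hence in $S_3$. This is a contradiction.

In all three cases, the fields in the expression for $\varphi$ are Galois over $\Q$, have degree at most $16$, and are unramified outside $6R$. They are abelian over $\Q$ in case (a), and abelian over $F_0$ in cases (b) and (c). By class field theory, their zeta functions are products of the $L$-functions in Theorem~\ref{thm:qrh}(a). So Proposition~\ref{prop:count} applies with $P=6R$, $g=16$ and $\eta=1/8$, and gives
\[
x^{1/8}\le5.3\cdot32\,(\log(96R)+2)\le170(\log R+7).
\]
Hence $\ell^n=2x^{1/2}\le2\cdot170^4(\log R+7)^4$, and $2\cdot170^4<1.7\cdot10^9$.
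\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:index}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The list of groups was obtained in Section~\ref{sec:book}, and \eqref{eq:general} is Theorem~\ref{thm:product} with $k=1$. Suppose that no case of Proposition~\ref{prop:four} applies. Then $K\subseteq F_2\cap F_3\subseteq\Q(E[4])\cap\Q(E[3])$, so this intersection is not $\Q$. Moreover, if $\Delta$ is not a cube, then $\Q(\sqrt{-3})=K\subseteq F_2$, which means that $\Delta$ is $\pm3$ times a square. So either of the two additional hypotheses of the theorem implies \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
As $\ell$ varies, cases (i) and (ii) of Theorem~\ref{thm:main} contain only finitely many proper subgroups, all explicitly known. The primes in these cases therefore contribute an effectively bounded factor. Let $\Lambda$ be the product of the levels $\ell^n$ over the $k$ primes $\ell\ge37$ in case (iii). The index of $\Nns(\ell^n)$ is $\ell^{2n-1}(\ell-1)/2$, so these primes contribute at most $\Lambda^2$. For any $\varepsilon'>0$ we have $2^{k/(2\delta)}\le C'\Lambda^{\varepsilon'}$, with $C'$ effectively computable from $\varepsilon'$ and $\delta$. Theorem~\ref{thm:product} then gives
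\[
\Lambda^{1-\varepsilon'}\le2C'\bigl(320(\log R+15)\bigr)^{1/(2\delta)},
\]
and it suffices to take $\varepsilon'$ small enough.
\end{proof}

\section{Comments on the remaining cases}

The statement one wants is that case (iii) of Theorem~\ref{thm:main} never occurs. We have not proved this for any new prime $\ell$. What we have shown is that a counterexample of level $\ell^n$ has conductor at least exponential in a power of $\ell^n$. For instance, \eqref{eq:four} implies $R\ge\exp(\ell^{n/4}/204-7)$.

The dependence on $R$ enters through the discriminant term in \eqref{eq:pnt}, and a wider zero-free region would not remove it. Under GRH one can take $\delta=1/2$, and \eqref{eq:general} becomes $\ell^n\le1280(\log R+15)$, which has the same shape as the bound of \cite{MW} for $\ell$.

\end{document}
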